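# Intersection numbers of Euler–Mellin cycles and Passare's conjecture on coamoebas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each component of the complement of the closed coamoeba of a Laurent polynomial carries a twisted cycle. We compute the intersection matrix of these cycles from a triangulation of the normal fan of the Newton polytope, and show that it is generically invertible. This proves Passare's conjecture in every dimension: the number of components is at most the normalized volume of the polytope. We obtain two sharper bounds, one by the Euler characteristic and one recursive in the facets. As an application, the Euler–Mellin integrals attached to distinct components are linearly independent for generic parameters.

## 1. Introduction

The starting point of this paper is the Euler–Mellin integral

$$
M_\theta(z;\delta)=\int_{\operatorname{Arg}^{-1}(\theta)} f_1(x)^{-\gamma_1}\cdots f_k(x)^{-\gamma_k}\,x^c\,\frac{dx}{x}. \tag{1.1}
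$$

Here $f_l=\sum_{a\in\mathcal A_l}z_{l,a}x^a$ is a Laurent polynomial in $n\ge1$ variables with Newton polytope $\operatorname{conv}\mathcal A_l$, and $\delta=(\gamma,c)\in\mathbb C^{k+n}$. The map $\operatorname{Arg}:(\mathbb C^\times)^n\to\mathbb T^n=(\mathbb R/2\pi\mathbb Z)^n$ takes the argument of each coordinate.

Put $f=f_1\cdots f_k$. Let $\Delta$ be its Newton polytope and $Z_f\subset(\mathbb C^\times)^n$ its zero set. The set $\operatorname{Arg}(Z_f)$ is the *coamoeba* of $f$. By a *component* we mean a connected component of $\mathbb T^n\setminus\overline{\operatorname{Arg}(Z_f)}$, and we write $r(f)$ for the number of components. If $\dim\Delta=n$ and $\theta$ lies in a component, then (1.1) converges on an open set of parameters and continues meromorphically in $\delta$ ([NP], [BFP]).

We normalize the volume of a lattice polytope by the lattice in its affine span. Thus $\operatorname{vol}(\Delta)$ is $n!$ times the Euclidean volume when $\dim\Delta=n$, and a point has volume $1$. Passare conjectured (see [FJ1]) that

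$$
r(f)\le \operatorname{vol}(\Delta). \tag{1.2}
$$

Our main result is the following stronger statement. It requires no smoothness or non-degeneracy.

**Theorem 1.1.** *If $\dim\Delta=n$, then*
$$
r(f)\le|\chi(Z_f)|\le\operatorname{vol}(\Delta),
$$
*where $\chi$ is the topological Euler characteristic.*

There is a second refinement. For a face $\tau$ of $\Delta$, let $f_\tau$ be the sum of the terms of $f$ with exponents in $\tau$. For a facet $\tau$, let $\operatorname{dist}(a,\tau)$ be the lattice distance from $a$ to the affine span of $\tau$.

**Theorem 1.2.** *If $\dim\Delta=n$, then for every point $a\in\Delta$,*
$$
r(f)\le\sum_{\tau\ \mathrm{facet}}\operatorname{dist}(a,\tau)\,r(f_\tau).
$$

Let $A$ be the Cayley matrix with columns $(\mathbf e_l,a)$, $a\in\mathcal A_l$. As functions of the coefficients, the integrals (1.1) solve the GKZ system $M_A(\delta)$ ([BFP]). We use the sign conventions of [MH].

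**Theorem 1.3.** *Suppose that the columns of $A$ are linearly dependent and generate $\mathbb Z^{k+n}$. Choose one point $\theta$ in each component, and regard the integrals $M_\theta$ as germs of functions at the coefficient vector $z$.*

1. *There is a non-zero Laurent polynomial in the variables $e^{2\pi\mathrm i\delta_j}$ such that these germs are linearly independent whenever it does not vanish.*
2. *If $k=1$ and $r(f)=\operatorname{vol}(\Delta)$, they form a basis of solutions of $M_A(\delta)$ for every non-resonant $\delta$ with $\gamma\notin\mathbb Z$.*

We now describe earlier work and our method.

### 1.1. Counting components I: The shell

The closed coamoeba of $f$ contains the coamoebas of all the $f_\tau$ ([Jo], [NS]). Those of the edges form an arrangement of hyperplanes in $\mathbb T^n$, called the shell. Forsgård and Johansson [FJ1] proved (1.2) for $n=2$ by studying this arrangement.

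The general inequality is asserted in Nisse's preprint [Ni], but the later paper [FJ1] treats it as a conjecture. We know of no established proof for $n\ge3$. To our knowledge, the bound by $|\chi(Z_f)|$ and Theorem 1.2 are also new.

### 1.2. Counting components II: Mellin–Barnes integrals

Some components contain a point at which all monomials of $f$ lie in one open half-plane. These are described by the lopsided coamoeba and its order map, which takes values in a zonotope ([FJ2]). Berkesch, Forsgård and Passare [BFP] identified the corresponding integrals (1.1) with Mellin–Barnes integrals, whose independence is studied in [Beu]. In general there are further components, and this approach does not reach them.

### 1.3. Our method: The viewpoint of intersection numbers

We take our main idea from Matsubara-Heo [MH]. There a triangulation produces twisted cycles out of products of elementary contours, and their intersection matrix is evaluated in closed form by localization. Here the contours are prescribed by the coamoeba, so we triangulate the normal fan of $\Delta$ instead. The intersection numbers then localize at its maximal cones.

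Consider $f=1+x$, and put $u=e^{-2\pi\mathrm i\gamma}$ and $\xi=e^{2\pi\mathrm ic}$. The self-intersection number of the positive real axis is, up to sign ([KY]),

$$
\frac1{1-u\xi}+\frac{\xi^{-1}}{1-\xi^{-1}}=\sum_{m\in\mathbb Z}\xi^m u^{\max(0,m)} .
$$

Every entry of the general intersection matrix has an expansion of this kind. The exponent of $u$ is a maximum because a holomorphic function has a non-negative number of zeros. This forces the determinant to have constant term $1$, so the cycles are independent.

| | The construction of [MH] | This paper |
|---|---|---|
| Triangulated object | Cone spanned by $A$ | Normal fan of $\Delta$ |
| Cycles attached to | Simplices | Components |
| Intersection matrix | Block diagonal | Sum over maximal cones |
| Use of the matrix | Quadratic relations | Counting and independence |

### 1.4. Organization

In §2 we attach an integer vector to each component. We construct the cycles in §3. In §4 we compute their intersection matrix and prove Theorem 1.1. In §5 we study its determinant and prove Theorem 1.2. Theorem 1.3 is proved in §6. In §7 we show that (1.2) is attained for every simplex, but cannot be attained for certain polytopes in each dimension $n\ge3$.

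## 2. Order vectors of components

In this section $f=\sum z_ax^a$ is any non-zero Laurent polynomial, and $\Delta$ may have any dimension. Let $V$ be the vertex set of $\Delta$, and put
$$
h(v)=\max_{a\in\Delta}\langle a,v\rangle,\qquad F(w)=f(e^{w_1},\dots,e^{w_n}).
$$
Define $F_\tau$ in the same way from $f_\tau$.

Let $\Omega(f)\subset\mathbb R^n$ be the complement of the closure of $\{\operatorname{Im}w\mid F(w)=0\}$. It is the preimage of the union of the components. A *marked point* is a pair $(\theta,\ell)$, where $\theta\in\Omega(f)$ and $\ell$ is a continuous branch of $\log F$ on $\mathbb R^n+\mathrm i\theta$.

For $a\in V$, fix a value of $\log z_a$ and set
$$
E_a=\Big\{s\in\mathbb R^n\ \Big|\ \sum_{b\ne a}|z_b|e^{\langle b-a,s\rangle}<|z_a|\Big\}.
$$
This set is convex. If $a$ is the only point of $\Delta$ maximizing $\langle\cdot,v\rangle$, then $s+tv\in E_a$ for every $s$ and all large $t$. On $E_a+\mathrm i\mathbb R^n$ the principal logarithm gives a branch
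$$
\lambda_a(w)=\log z_a+\langle a,w\rangle+\operatorname{Log}\frac{F(w)}{z_ae^{\langle a,w\rangle}}
$$
of $\log F$. We define the *order vector* $d\in\mathbb Z^V$ of $(\theta,\ell)$ by

$$
\ell=\lambda_a-2\pi\mathrm i\,d_a\qquad\text{on }E_a+\mathrm i\theta. \tag{2.1}
$$

This is a version of the order map of [FJ2] that uses only the vertices.

The vector $d$ does not change when $\theta$ moves in $\Omega(f)$ and $\ell$ is continued. Changing the branch $\ell$ adds a constant to $d$. For $m\in\mathbb Z^n$, the translate $(\theta+2\pi m,\ \ell(\cdot-2\pi\mathrm im))$ has order vector

$$
(d_a+\langle a,m\rangle)_{a\in V}. \tag{2.2}
$$

Call two elements of $\mathbb Z^V$ *equivalent* if they differ by a function $a\mapsto\langle a,m\rangle+e$ with $(m,e)\in\mathbb Z^{n+1}$. Each component thus determines an equivalence class.

The first assertion of the next lemma is known ([Jo], [NS]).

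**Lemma 2.1.** *For every face $\tau$ we have $\Omega(f)\subset\Omega(f_\tau)$. A marked point $(\theta,\ell)$ of $f$ induces a marked point $(\theta,\ell_\tau)$ of $f_\tau$, whose order vector is the restriction of $d$ to the vertices of $\tau$.*

*Proof.* Choose $\nu$ such that $\langle\cdot,\nu\rangle$ is maximal on $\Delta$ exactly along $\tau$. Then
$$
e^{-th(\nu)}F(w+t\nu)\longrightarrow F_\tau(w)\qquad(t\to+\infty)
$$
locally uniformly. If $B\subset\Omega(f)$ is an open ball, the left side has no zeros on $\mathbb R^n+\mathrm iB$. By Hurwitz's theorem, neither has $F_\tau$.

Consequently $\ell(w+t\nu)-th(\nu)$ converges to a branch $\ell_\tau$ of $\log F_\tau$. For a vertex $a$ of $\tau$, the function $\lambda_a(w+t\nu)-th(\nu)$ converges to the corresponding distinguished branch for $f_\tau$. Now pass to the limit in (2.1). ∎

**Proposition 2.2.** *Let $(\theta,\ell)$ and $(\theta',\ell')$ have order vectors $d$ and $d'$. Put $D=d'-d$ and $v=\theta'-\theta$. Assume that $\dim\Delta\ge1$ and that $v$ is orthogonal to no edge of $\Delta$.*

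1. *The function $D$ attains its maximum at the vertex maximizing $\langle\cdot,v\rangle$.*
2. *If $D$ is constant, the segment $[\theta,\theta']$ lies in $\Omega(f)$.*

*Proof.* Suppose that $s\in E_a$ and $s+Tv\in E_b$ with $T>0$. Consider $g(\zeta)=F(s+\mathrm i\theta+\zeta v)$ on the rectangle
$$
0\le\operatorname{Re}\zeta\le T,\qquad 0\le\operatorname{Im}\zeta\le1.
$$
On its bottom, right, top and left sides, branches of $\log g$ are given by $\ell$, $\lambda_b$, $\ell'$ and $\lambda_a$. By (2.1), the increment of $\log g$ around the boundary is $2\pi\mathrm i(-d_b+d'_b-d'_a+d_a)$. Hence

$$
D_b-D_a=\#\{\text{zeros of }g\text{ in the rectangle}\}\ge0, \tag{2.3}
$$

where zeros are counted with multiplicity.

(1) Let $\tau=[a,b]$ be an edge with $\langle b-a,v\rangle>0$, and take $\nu$ as in Lemma 2.1. For large $T$, the points $-Tv$ and $Tv$ lie in the regions $E_a$ and $E_b$ defined for $f_\tau$. For large $t$, the points $t\nu-Tv$ and $t\nu+Tv$ then lie in the regions $E_a$ and $E_b$ defined for $f$. So (2.3) gives $D_a\le D_b$. Every vertex is joined to the maximizing vertex by an edge path along which $\langle\cdot,v\rangle$ increases. This proves (1).

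(2) Let $a_+$ and $a_-$ be the maximizing and minimizing vertices. For any $s\in\mathbb R^n$ we have $s\pm Tv\in E_{a_\pm}$ when $T$ is large. By (2.3), $F$ has no zero whose imaginary part lies in $[\theta,\theta']$. The same holds after translating both $\theta$ and $\theta'$ by any small vector. Thus the segment avoids the closure of the set of imaginary parts of zeros. ∎

**Corollary 2.3.** *Distinct components have inequivalent order vectors.*

*Proof.* We may assume $\dim\Delta\ge1$. If two order vectors are equivalent, use (2.2) to make their difference constant. Then perturb $\theta'$ and apply Proposition 2.2(2). ∎

## 3. Twisted cycles from a triangulation of the normal fan

From now on $\dim\Delta=n$. Until §6 we take $k=1$. Set
$$
U=(\mathbb C^\times)^n\setminus Z_f,\qquad \Phi=f^{-\gamma}x^c,\qquad u=e^{-2\pi\mathrm i\gamma},\qquad \xi_j=e^{2\pi\mathrm ic_j}.
$$
Let $\mathcal L$ be the local system on $U$ spanned by the branches of $\Phi$. A marked point determines the branch $\Phi_\theta=\exp(\langle c,w\rangle-\gamma\ell(w))$ on $\operatorname{Arg}^{-1}(\theta)$.

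Let $\mathcal R$ be the set of primitive outer normals of the facets of $\Delta$. For $v\in\mathcal R$, write $\tau_v$ for the facet and put
$$
\alpha_v=\gamma h(v)-\langle c,v\rangle,\qquad \mu_v=e^{-2\pi\mathrm i\alpha_v}=\xi^vu^{h(v)}.
$$
We assume that $\mu_v\ne1$ for all $v\in\mathcal R$. When the columns of $A$ generate $\mathbb Z^{n+1}$, this is exactly the non-resonance of $\delta$.

Fix a simplicial fan $\Sigma$ that refines the normal fan of $\Delta$ and has the same rays. Let $\sigma$ be a maximal cone, with generators $v_1,\dots,v_n\in\mathcal R$. There is a vertex $a_\sigma$ such that $h=\langle a_\sigma,\cdot\rangle$ on $\sigma$. For a marked point $(\theta,\ell)$ we have

$$
F\Big(\mathrm i\theta+\sum_jy_jv_j\Big)=e^{\sum_jy_jh(v_j)}P_\sigma(e^{-y_1},\dots,e^{-y_n}), \tag{3.1}
$$

where $P_\sigma$ is the polynomial
$$
P_\sigma(t)=\sum_az_ae^{\mathrm i\langle a,\theta\rangle}\prod_jt_j^{\,h(v_j)-\langle a,v_j\rangle}.
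$$

**Lemma 3.1.** *$P_\sigma$ has no zeros on $[0,1]^n$.*

*Proof.* Given $t\in[0,1]^n$, let $\tau$ be the intersection of the facets $\tau_{v_j}$ with $t_j=0$. If there are none, take $\tau=\Delta$. This face contains $a_\sigma$, and $P_\sigma(t)$ is a positive multiple of a value of $F_\tau$ on $\mathbb R^n+\mathrm i\theta$. Apply Lemma 2.1. ∎

Choose a compact convex neighbourhood $W\subset\mathbb C$ of $[0,1]$ such that no $P_\sigma$ vanishes on $W^n$. In the coordinates (3.1), the branch $\Phi_\theta$ extends as

$$
e^{-\sum_j\alpha_{v_j}y_j}\,g_\sigma(e^{-y_1},\dots,e^{-y_n}), \tag{3.2}
$$

with $g_\sigma$ holomorphic and single-valued near $W^n$. In particular, the shift $y_j\mapsto y_j+2\pi\mathrm i$ multiplies it by $\mu_{v_j}$.

Choose $\rho>0$ so large that $W$ contains the disc $|t|\le e^{-\rho}$, and that $\rho(v_1+\dots+v_n)\in E_{a_\sigma}$ for every $\sigma$. We use the standard regularization of a half-line ([KY]):
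$$
I_v=[0,\rho]+\frac1{1-\mu_v}[\rho,\rho+2\pi\mathrm i].
$$
For a cone of $\Sigma$ with generators $v_1,\dots,v_j$, let $C(v_1,\dots,v_j)$ be the image of the oriented chain $I_{v_1}\times\dots\times I_{v_j}$ under
$$
y\longmapsto\exp(\mathrm i\theta+y_1v_1+\dots+y_jv_j),
$$
loaded with the continuation of $\Phi_\theta$. It is a finite twisted chain in $U$. We define
$$
\Gamma_\theta=\sum_\sigma\varepsilon_\sigma\,C(v_1,\dots,v_n),\qquad \varepsilon_\sigma=\operatorname{sgn}\det(v_1,\dots,v_n),
$$
where $\sigma$ runs over the maximal cones.

**Proposition 3.2.** *The chain $\Gamma_\theta$ is a cycle. If $\operatorname{Re}\alpha_v>0$ for all $v\in\mathcal R$, then*

$$
\int_{\Gamma_\theta}\Phi\,\frac{dx}x=M_\theta(z;\delta). \tag{3.3}
$$

*Hence the left side is the meromorphic continuation of $M_\theta$.*

*Proof.* By (3.2), the loaded face $y_j=\rho+2\pi\mathrm i$ is $\mu_{v_j}$ times the loaded face $y_j=\rho$. These faces therefore cancel in the boundary, and
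$$
\partial C(v_1,\dots,v_n)=\sum_j(-1)^jC(v_1,\dots,\widehat{v_j},\dots,v_n).
$$
Each cone of dimension $n-1$ lies in two maximal cones, which induce opposite orientations on it. Thus $\partial\Gamma_\theta=0$.

Let $g$ be holomorphic near $W$ and $\operatorname{Re}\alpha_v>0$. Cauchy's theorem on a half-strip gives
$$
(1-\mu_v)\int_\rho^\infty e^{-\alpha_vy}g(e^{-y})\,dy=\int_\rho^{\rho+2\pi\mathrm i}e^{-\alpha_vy}g(e^{-y})\,dy.
$$
Apply this to (3.2) in each variable. The contribution of $\sigma$ becomes the integral over $\sigma+\mathrm i\theta$. Summing over $\sigma$ proves (3.3). ∎

## 4. The intersection matrix

Let $(\theta',\ell')$ be a second marked point. The set $L_{\theta'}=\operatorname{Arg}^{-1}(\theta')$ is a closed submanifold of $U$ of codimension $n$, co-oriented by $\operatorname{Arg}$. Loaded with $\Phi_{\theta'}^{-1}$, it defines a linear functional $\langle\,\cdot\,,L_{\theta'}\rangle$ on $H_n(U,\mathcal L)$.

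On a transverse cycle, this functional is a sum over intersection points. Each point contributes the local degree of $\operatorname{Arg}$, multiplied by the coefficient of the cell and by the ratio of the branch on the cell to $\Phi_{\theta'}$.

Call $(\theta,\theta')$ *general* if no vector $\theta'-\theta+2\pi m$ with $m\in\mathbb Z^n$ lies in the linear span of an $(n-1)$-dimensional cone of $\Sigma$. This can be arranged by perturbing $\theta'$. These spans include the hyperplanes orthogonal to the edges of $\Delta$. For a maximal cone $\sigma$, put
$$
B_\sigma=\Big\{m\in\mathbb Z^n\ \Big|\ \theta'-\theta+2\pi m=\sum_j\eta_jv_j,\quad 0<\eta_j<2\pi\Big\}.
$$

**Theorem 4.1.** *If $(\theta,\theta')$ is general and $D=d'-d$, then*

$$
\langle\Gamma_\theta,L_{\theta'}\rangle=\sum_\sigma\frac{\sum_{m\in B_\sigma}\xi^m\,u^{D_{a_\sigma}+\langle a_\sigma,m\rangle}}{\prod_{v\in\mathcal R\cap\sigma}(1-\mu_v)}. \tag{4.1}
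$$

*Proof.* Consider a cell of $\Gamma_\theta$ on which some $y_j$ is real. Its image under $\operatorname{Arg}$ lies in the translate by $\theta$ of the span of the other generators, so the cell misses $L_{\theta'}$.

For each $\sigma$ one cell remains, given by $y_j=\rho+\mathrm i\eta_j$ with $0\le\eta_j\le2\pi$. Its boundary misses $L_{\theta'}$ for the same reason. Its coefficient is $\varepsilon_\sigma/\prod_j(1-\mu_{v_j})$. It meets $L_{\theta'}$ transversally at one parameter value for each $m\in B_\sigma$, with local degree $\varepsilon_\sigma$.

Let $w=\mathrm i\theta+\sum y_jv_j$ be such a point, and write $a=a_\sigma$. The real part is constant on the cell and lies in $E_a$. Hence the cell carries the branch
$$
\exp\big(\langle c,w\rangle-\gamma(\lambda_a(w)-2\pi\mathrm id_a)\big).
$$
The branch $\Phi_{\theta'}$ is evaluated at $w-2\pi\mathrm im$, where it equals
$$
\exp\big(\langle c,w-2\pi\mathrm im\rangle-\gamma(\lambda_a(w)-2\pi\mathrm i\langle a,m\rangle-2\pi\mathrm id'_a)\big).
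$$
The ratio is $\xi^mu^{D_a+\langle a,m\rangle}$. ∎

We next assemble the terms of (4.1) into one series, in the spirit of Brion's formula [Br]. The cone
$$
K=\{(m,e)\in\mathbb R^{n+1}\mid e\ge\langle a,m\rangle\text{ for all }a\in V\}
$$
contains no line, since $\dim\Delta=n$. Its extreme rays are spanned by the vectors $(v,h(v))$, $v\in\mathcal R$. Thus
$$
\mathcal D=\{(\xi,u)\in(\mathbb C^\times)^{n+1}\mid |\mu_v|<1\text{ for all }v\in\mathcal R\}
$$
is a non-empty Reinhardt domain, and $|u|<1$ on it. For any $D\in\mathbb Z^V$, set
$$
H_D=\sum_{\substack{(m,e)\in\mathbb Z^{n+1}\\ e\ge D_a+\langle a,m\rangle\ \text{for all }a\in V}}\xi^mu^e .
$$

We use the following standard fact ([MS, Chapters 8 and 12]). Suppose that a rational polyhedron has a pointed recession cone, spanned by lattice vectors $g_1,\dots,g_s$. Its lattice points span a finitely generated graded module over the polynomial ring with variables of degrees $g_j$. So their generating function in variables $X$ is a Laurent polynomial divided by $\prod_j(1-X^{g_j})$, and it converges absolutely where all $|X^{g_j}|<1$.

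In particular, $H_D$ converges absolutely on $\mathcal D$, and $H_D\prod_{v\in\mathcal R}(1-\mu_v)$ is a Laurent polynomial.

**Proposition 4.2.** *Under the assumptions of Theorem 4.1, $\langle\Gamma_\theta,L_{\theta'}\rangle=(1-u)H_D$ as rational functions of $(\xi,u)$.*

*Proof.* Expand the denominators in (4.1) on $\mathcal D$. Since $\mu_{v_j}=\xi^{v_j}u^{\langle a_\sigma,v_j\rangle}$, the term for $\sigma$ becomes the sum of $\xi^mu^{D_{a_\sigma}+\langle a_\sigma,m\rangle}$ over all $m$ with $\theta'-\theta+2\pi m\in\sigma$.

Each $m$ occurs for exactly one $\sigma$, and then $a_\sigma$ maximizes $\langle\cdot,\theta'-\theta+2\pi m\rangle$. Apply Proposition 2.2(1) to $\theta$ and the translate $\theta'+2\pi m$. By (2.2) we obtain
$$
\langle\Gamma_\theta,L_{\theta'}\rangle=\sum_{m\in\mathbb Z^n}\xi^m\,u^{\max_a(D_a+\langle a,m\rangle)}=(1-u)H_D.\qquad∎
$$

Choose marked points $\theta_1,\dots,\theta_r$ over $r$ distinct components, with order vectors $d^1,\dots,d^r$. Choose $\theta'_q$ close to $\theta_q$ so that all pairs $(\theta_p,\theta'_q)$ are general. The intersection matrix is then

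$$
G=\big(\langle\Gamma_{\theta_p},L_{\theta'_q}\rangle\big)_{p,q}=(1-u)H,\qquad H=(H_{d^q-d^p})_{p,q}. \tag{4.2}
$$

**Proposition 4.3.** *The Laurent expansion of $\det H$ on $\mathcal D$ is supported in $K$ and has constant term $1$. In particular $\det G\not\equiv0$.*

*Proof.* A term in the expansion is given by a permutation $\varpi$ of $\{1,\dots,r\}$ and lattice points $(m_p,e_p)$ satisfying

$$
e_p\ge d_a^{\varpi(p)}-d_a^p+\langle a,m_p\rangle\qquad(a\in V,\ 1\le p\le r). \tag{4.3}
$$

Its exponent is $(m,e)=\sum_p(m_p,e_p)$. Summing (4.3) over $p$ gives $e\ge\langle a,m\rangle$, so $(m,e)\in K$.

If $(m,e)=0$, all the inequalities (4.3) are equalities. Then $d^{\varpi(p)}$ is equivalent to $d^p$, and $\varpi$ is the identity by Corollary 2.3. Now $\langle a,m_p\rangle=e_p$ for all $a\in V$. Since $\dim\Delta=n$, this forces $(m_p,e_p)=0$. So exactly one term is constant, and its coefficient is $1$. ∎

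*Proof of Theorem 1.1.* We use two known results, valid for every $f$ and for $\delta$ outside a countable union of hypersurfaces.

- The groups $H_j(U,\mathcal L)$ vanish for $j\ne n$. Consequently $\dim H_n(U,\mathcal L)=(-1)^n\chi(U)$ ([AFST, Appendix]).
- The function $\Phi$ has exactly $(-1)^n\chi(U)$ critical points on $U$ ([Hu, Theorem 1]).

By Proposition 4.3 we can choose such a $\delta$ with all $\mu_v\ne1$ and $\det G\ne0$. The cycles $\Gamma_{\theta_1},\dots,\Gamma_{\theta_r}$ are then independent in $H_n(U,\mathcal L)$. Since $\chi(U)=-\chi(Z_f)$, we get $r\le|\chi(Z_f)|$. This holds for every finite set of components, so $r(f)\le|\chi(Z_f)|$.

The critical points are isolated solutions in the torus of the $n$ equations $c_jf=\gamma x_j\partial_jf$, whose exponents lie in $\Delta$. By the Kouchnirenko–Bernstein bound [Ber], there are at most $\operatorname{vol}(\Delta)$ of them. ∎

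**Example 4.4.** Let $f=1+x_1+x_2-x_1x_2$, with $\log1=0$ and $\log(-1)=\pi\mathrm i$. Take $\theta_1=(-\frac\pi2,-\frac\pi2)$ and $\theta_2=(\frac\pi2,\frac\pi2)$ with the principal branches. Then $d^1=0$, while $d^2$ is $1$ at the vertex $(1,1)$ and $0$ elsewhere. Put
$$
\Pi=(1-\xi_1^{-1})(1-\xi_2^{-1})(1-u\xi_1)(1-u\xi_2).
$$
We find
$$
H=\frac1\Pi\begin{pmatrix}1-u&\xi_1^{-1}+\xi_2^{-1}-\xi_1^{-1}\xi_2^{-1}-u\\ 1-u\xi_1-u\xi_2+u\xi_1\xi_2&1-u\end{pmatrix},\qquad \det H=\frac1\Pi .
$$

## 5. The determinant and the recursive bound

We now use all the components, so that $r=r(f)$. We may assume $r\ge1$. Put $r_v=r(f_{\tau_v})$.

After a monomial change of coordinates and division by a monomial, $f_{\tau_v}$ is a polynomial in $n-1$ variables with the same number of components. Hence $r_v$ is finite, and it equals $1$ when $n=1$. For a rational function $\psi$, write $\psi^*(\xi,u)=\psi(\xi^{-1},u^{-1})$.

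**Lemma 5.1.** *We have $(\det H)^*=\pm u^r\det H$.*

*Proof.* Exchange $\theta$ and $\theta'$ in (4.1). Then $D$ becomes $-D$, and $B_\sigma$ becomes $v_1+\dots+v_n-B_\sigma$. Since $\mu/(1-\mu)=-1/(1-\mu^{-1})$, we get
$$
\langle\Gamma_{\theta'},L_\theta\rangle=(-1)^n\langle\Gamma_\theta,L_{\theta'}\rangle^*.
$$
By Proposition 4.2 these numbers depend only on the order vectors, so $G^*=(-1)^n\,{}^tG$. Therefore $H^*=(-1)^{n+1}u\,{}^tH$. ∎

**Lemma 5.2.** *The function*
$$
Q=\det H\cdot\prod_{v\in\mathcal R}(1-\mu_v)^{r_v}
$$
*is a Laurent polynomial. It is supported in $K$ and has constant term $1$.*

*Proof.* The exponents $(v,h(v))$ are primitive and pairwise non-proportional. So the $1-\mu_v$ are pairwise non-associate irreducible Laurent polynomials. The entries of $H$ have at most simple poles along their zero sets, and no other poles in the torus.

Fix $v\in\mathcal R$. We claim that $H_D-H_{D'}$ has no pole along $\mu_v=1$ if $D$ and $D'$ agree on the vertices of $\tau_v$. It suffices to treat the case where $D'$ is obtained from $D$ by adding $1$ at a vertex $b\notin\tau_v$. The difference is then the generating function of the polyhedron
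$$
e=D_b+\langle b,m\rangle,\qquad e\ge D_a+\langle a,m\rangle\quad(a\ne b).
$$
If this polyhedron is non-empty, its recession cone is spanned by the vectors $(v',h(v'))$ with $b\in\tau_{v'}$. So $1-\mu_v$ does not occur in its denominator. This proves the claim.

A shift of the summation variables gives
$$
H_{D+\langle\cdot,m_0\rangle+e_0}=\xi^{-m_0}u^{e_0}H_D.
$$
Suppose that $d^q$ and $d^{q'}$ have equivalent restrictions to $\tau_v$. By this identity and the claim, subtracting a monomial multiple of column $q$ from column $q'$ removes the pole of column $q'$ along $\mu_v=1$.

By Lemma 2.1, the restrictions of $d^1,\dots,d^r$ fall into at most $r_v$ equivalence classes. After these column operations, at most $r_v$ columns have a pole. Thus $\det H$ has a pole of order at most $r_v$ along $\mu_v=1$, and $Q$ is a Laurent polynomial. The remaining assertions follow from Proposition 4.3, since $K$ is a pointed cone containing the exponents of the $\mu_v$. ∎

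*Proof of Theorem 1.2.* Put
$$
m_0=\sum_vr_vv,\qquad e_0=\sum_vr_vh(v)-r.
$$
Lemma 5.1 gives

$$
Q=\pm\xi^{m_0}u^{e_0}Q^*. \tag{5.1}
$$

Since $Q^*$ has constant term $1$, the monomial $\xi^{m_0}u^{e_0}$ occurs in $Q$. By Lemma 5.2, $(m_0,e_0)\in K$. So for every $a\in\Delta$,

$$
0\le e_0-\langle a,m_0\rangle=\sum_vr_v\big(h(v)-\langle a,v\rangle\big)-r. \tag{5.2}
$$

This is the assertion, because $h(v)-\langle a,v\rangle=\operatorname{dist}(a,\tau_v)$. ∎

Decomposing $\Delta$ into pyramids with apex $a$ gives

$$
\operatorname{vol}(\Delta)=\sum_v\operatorname{dist}(a,\tau_v)\operatorname{vol}(\tau_v). \tag{5.3}
$$

The argument of this section applies to any finite set of components. Induction on $n$ therefore gives a second proof of (1.2), which does not use [AFST], [Hu] or [Ber]. We can also evaluate the determinant in the extremal case.

**Theorem 5.3.** *If $r(f)=\operatorname{vol}(\Delta)$, then $r(f_\tau)=\operatorname{vol}(\tau)$ for every face $\tau$, and*

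$$
\det G=\frac{(1-u)^{\operatorname{vol}(\Delta)}}{\prod_{v\in\mathcal R}(1-\mu_v)^{\operatorname{vol}(\tau_v)}}. \tag{5.4}
$$

*Proof.* We know that $r_v\le\operatorname{vol}(\tau_v)$. Comparing (5.2) and (5.3) at an interior point $a$ forces equality for every $v$. Induction gives equality for every face.

Now (5.2) vanishes for all $a\in\Delta$, so $(m_0,e_0)=0$. By (5.1), $Q$ is supported in $K\cap(-K)=\{0\}$. Hence $Q=1$. ∎

**Remark 5.4.** The series $H_D$ is the Hilbert series of a rank one reflexive module over the toric ring $\mathbb C[K\cap\mathbb Z^{n+1}]$. For $n=2$, coamoebas are related to such modules through dimer models ([FHKV]), and (5.4) should be compared with the determinant computations for quivers in [EST]. For quasi-symmetric configurations, these modules are matched with Mellin–Barnes integrals in [SV]. We do not use those results.

## 6. Linear independence of Euler–Mellin integrals

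We return to arbitrary $k$ and put $\Phi=\prod_lf_l^{-\gamma_l}x^c$. For a coefficient vector $z'$, let $U_{z'}$ be the complement of $\{f_1\cdots f_k=0\}$ in the torus. We need the following theorem ([MH, §3.2], going back to [GKZ]).

> Let $A$ be as in Theorem 1.3. Suppose that $\delta$ is non-resonant and that $\gamma_l\notin\mathbb Z$ for all $l$. For $z'$ in a dense Zariski open set, the map $\Gamma\mapsto\int_\Gamma\Phi\,\frac{dx}x$ is an isomorphism from $H_n(U_{z'},\mathcal L)$ onto the space of germs of solutions of $M_A(\delta)$ at $z'$.

*Proof of Theorem 1.3.* The assumption on $A$ implies $\dim\Delta=n$. The support function $h_l$ of the Newton polytope of $f_l$ is linear on each cone of $\Sigma$. So $P_\sigma$ is the product of the corresponding polynomials for the $f_l$, and none of these factors vanishes on $W^n$. Thus (3.2) holds with
$$
\alpha_v=\sum_l\gamma_lh_l(v)-\langle c,v\rangle.
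$$
The construction of $\Gamma_\theta$ and Proposition 3.2 apply unchanged.

The intersection points are those found in Theorem 4.1. At each of them, the ratio of the two branches is a monomial in $\xi$ and the variables $u_l=e^{-2\pi\mathrm i\gamma_l}$. Hence the intersection matrix $\widetilde G$ is rational in these variables, with denominators that are products of the $1-\mu_v$. Setting $u_1=\dots=u_k=u$ gives the matrix (4.2) for $f$. By Proposition 4.3, $\det\widetilde G\not\equiv0$.

Suppose now that $\delta$ is non-resonant, that all $u_l$ and $\mu_v$ differ from $1$, and that $\det\widetilde G\ne0$. These conditions hold outside the zero set of a non-zero Laurent polynomial.

The non-vanishing of the $P_\sigma$ on compact sets persists for $z'$ near $z$. So the cycles $\Gamma_{\theta_p}$ and the submanifolds $L_{\theta'_q}$ also lie in $U_{z'}$. Their intersection matrix is unchanged, since the exponents of the branch ratios are integers depending continuously on $z'$. The cycles are therefore independent in $H_n(U_{z'},\mathcal L)$.

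Choose $z'$ arbitrarily close to $z$ in the Zariski open set of the quoted theorem. By (3.3), the functions $M_{\theta_p}$ are independent near $z'$, and hence as germs at $z$. This proves (1).

In case (2), formula (5.4) shows that $\det G\ne0$ for every non-resonant $\delta$ with $\gamma\notin\mathbb Z$. The same argument gives $\operatorname{vol}(\Delta)$ independent solutions. This is the holonomic rank of $M_A(\delta)$ for non-resonant $\delta$ ([Ad]). ∎

## 7. Sharpness of the bound

**Example 7.1 (Simplices).** Let $f=1+x^{a_1}+\dots+x^{a_n}$ with $a_1,\dots,a_n$ linearly independent. Modulo $2\pi\mathbb Z^n$, there are $\operatorname{vol}(\Delta)$ points $\theta$ with $\langle a_j,\theta\rangle\in2\pi\mathbb Z$ for all $j$. Near each of them all monomials have positive real part, so they lie in $\Omega(f)$. Their order vectors $a\mapsto\langle a,\theta\rangle/2\pi$ are pairwise inequivalent. Hence $r(f)=\operatorname{vol}(\Delta)$.

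So (1.2) is optimal as a bound in terms of volume. It need not be attained for a given polytope. Let $S\subset\mathbb R^{n-1}$ be the standard simplex, with vertices $\mathbf e_0=0,\mathbf e_1,\dots,\mathbf e_{n-1}$.

**Proposition 7.2.** *Let $n\ge3$ and $N\ge2$ be integers, and put $\kappa=2N-1$. Every $f$ with Newton polytope*
$$
\Delta=\operatorname{conv}(S\times\{0\},\ \kappa S\times\{1\})
$$
*satisfies $r(f)\le nN^{n-1}<\operatorname{vol}(\Delta)$.*

*Proof.* By strict convexity,
$$
\operatorname{vol}(\Delta)=n\int_0^1(1+(\kappa-1)t)^{n-1}dt>nN^{n-1}.
$$

For a marked point and a vertex $a$, put $\varphi_a=\operatorname{Im}\log z_a+\langle a,\theta\rangle-2\pi d_a$. Suppose that $\tau=[a,b]$ is an edge of lattice length one. Then $F_\tau$ is a binomial without zeros on $\mathbb R^n+\mathrm i\theta$, so its values there lie in a sector of angle less than $\pi$. By Lemma 2.1, $\varphi_a$ and $\varphi_b$ are the two limiting values of $\operatorname{Im}\ell_\tau$. Hence $|\varphi_a-\varphi_b|<\pi$.

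The vertices of $\Delta$ are $a_j=(\mathbf e_j,0)$ and $b_j=(\kappa\mathbf e_j,1)$ for $0\le j<n$. The edges $[a_j,a_{j'}]$ and $[a_j,b_j]$ have lattice length one. Therefore the numbers
$$
X_j=\varphi_{b_j}-\kappa\varphi_{a_j}=(\varphi_{b_j}-\varphi_{a_j})-(\kappa-1)\varphi_{a_j}
$$
differ pairwise by less than $2\pi+(\kappa-1)\pi=2\pi N$.

Put $g_j=d_{b_j}-\kappa d_{a_j}$. Since $b_j-\kappa a_j=(0,1)$, we have
$$
X_j=2\pi(\beta_j-g_j)+\langle(0,1),\theta\rangle,
$$
where $\beta_j$ depends only on the chosen logarithms of the coefficients. So the numbers $g_j-\beta_j$ differ pairwise by less than $N$.

We count such integer vectors $g$ modulo $\mathbb Z(1,\dots,1)$. Choose an index $j$ minimizing $g_j-\beta_j$, and normalize $g_j=0$. Each other coordinate has at most $N$ possible values. This gives at most $nN^{n-1}$ classes.

Equivalent order vectors give the same class of $g$. Conversely, every $d$ is equivalent to a vector with all $d_{a_j}=0$. For such a vector $g_j=d_{b_j}$, and adding a common integer to the $d_{b_j}$ is an equivalence. Thus the class of $g$ determines the class of $d$, and Corollary 2.3 finishes the proof. ∎

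For $n=3$ and $N=2$, the polytope has volume $13$ but admits at most $12$ components. As $N\to\infty$, the ratio $nN^{n-1}/\operatorname{vol}(\Delta)$ tends to $n/2^{n-1}$.
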